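\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\centering\large\bfseries A sharp isoperimetric inequality and stable closed extremals\\[3pt]
of conformal arclength in the Einstein universe\par}
\vspace{1em}

\begin{quote}
\small\noindent\textbf{Abstract.}
We prove a sharp isoperimetric inequality for conformal arclength in the Lorentzian Einstein universe of any dimension. A closed spacelike curve of negative helicity and degree one has a projective winding number $k\ge1$, invariant under deformations, and its conformal length is at most $\pi\sqrt{2k+1}$. Equality holds for a single homogeneous curve, up to conformal equivalence. We then prove that these maximizers are the only stable closed extremals in M\"obius spaces and Einstein universes of arbitrary dimension and signature. The inequality comes from a comparison between the spinorial Frenet system and a scalar Hill equation. Unstable variations come from resonances in a family of curves associated with an extremal. We conclude with examples showing that no such inequality holds in any higher degree.
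\end{quote}

\section*{Introduction}

An invariant arclength element raises two global problems. The first is to find the closed critical curves of the length functional. The second is to decide which of them are true extrema, and to prove the corresponding sharp inequalities. Blaschke's affine isoperimetric inequality and its centro-affine relatives (see~\cite{Tab}) are the classical models for the second problem. For the elastic energy, the stable closed critical curves were determined by Langer and Singer~\cite{LS}.

In conformal geometry much is known about the first problem. The extremals of conformal arclength have been integrated in M\"obius space~\cite{M94,MMR}, and the closed ones were classified by Musso and Nicolodi~\cite{MN}. Timelike extremals are studied in~\cite{DMN,EMN}. Recently, Musso~\cite{M26} classified the closed spacelike extremals of the three-dimensional Einstein universe and showed that all of them have negative helicity. To our knowledge, no closed extremal was known to be a maximum or a minimum, and no sharp upper bound was known for the conformal length of closed curves.

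This paper treats the second problem. We work in the projective model $\Ein^{1,n}$ of the Einstein universe, where a closed curve has a degree and light rays have degree one. A spacelike curve carries a canonical projective structure. If the curve is closed, the number $k$ of complete turns of this structure is its projective winding number. Our main result (Theorem~\ref{thm:iso}) is that every closed spacelike curve $\gamma$ of negative helicity and degree one in $\Ein^{1,n}$, critical or not, has $k\ge1$ and satisfies
\[
\mathcal L(\gamma)\le\pi\sqrt{2k+1}.
\]
Equality holds exactly when $\gamma$ is conformally equivalent to
\[
\gamma_k(\theta)=[\cos\theta,\sin\theta,\cos(2k+1)\theta,\sin(2k+1)\theta,0,\dots,0],\qquad\theta\in\R/\pi\Z .
\]
The integer $k$ is locally constant on this class of curves, so $\gamma_k$ is a global maximizer in its deformation class. Degree zero does not occur, and in each degree greater than one there is no bound in terms of $k$.

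For $n=1$, a curve amounts to a pair of Hill equations (cf.~\cite{MP}), and the inequality is a reformulation of Moser's estimate for the length of a spectral band~\cite{Moser} (see also~\cite{DS,GT}). For $n\ge2$, the torsion couples these equations into a matrix system with indefinite leading term. We control its monodromy by the method of positive paths of Krein and Bott~\cite{YS,Bott}; compare the positively elliptic region studied in~\cite{ABP}. The main step is then to show that the spectral gap of this system forces a whole interval to lie in a single band of a \emph{scalar} Hill operator. Moser's argument applies to that operator.

Our second result (Theorem~\ref{thm:stable}) is that the curves $\gamma_k$ are the only closed extremals with semidefinite second variation, in any dimension and signature. Thus every local extremum of conformal arclength is a global maximum in its deformation class. In particular, all the closed extremals of~\cite{M26}, which live in the double cover of $\Ein^{1,2}$, are saddle points, and their index is at least twice their winding number in time. The momentum and the elliptic integrals used in the proof are versions with a parameter of those in~\cite{M94,MMR,EMN,M26}. Unstable variations are built from products of Floquet solutions, as in the squared-eigenfunction method for soliton equations (cf.~\cite{BD}). No classification of closed extremals is needed.

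Section~1 introduces the invariants of spacelike curves and the associated family. Section~2 proves the isoperimetric inequality. Section~3 studies the second variation and determines the stable closed extremals. Section~4 contains examples.

We refer to~\cite{MW} for Hill's equation and to~\cite{LM} for spin representations. Hermitian forms are linear in the first argument. Closed curves are smooth and may be multiply covered.

\section{Geometric preliminaries}

\subsection{The Einstein universe and the degree of a closed curve}

Let $V$ be a finite-dimensional real vector space with a nondegenerate indefinite scalar product. The quadric $\Ein(V)$ of null lines has a conformal structure invariant under $O(V)$. If $V$ has one negative direction, it is a M\"obius space. If $V=\R^{2,n+1}$ has two negative directions and $n\ge1$, it is the Lorentzian Einstein universe $\Ein^{1,n}$. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(u\wedge v)w=\ip vw u-\ip uw v$.

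\begin{definition}
Let $\Pi\subset\R^{2,n+1}$ be a negative-definite plane. Orthogonal projection defines a map from $\Ein^{1,n}$ to the projective line of $\Pi$. The \emph{degree} $d\ge0$ of a closed curve is the absolute value of the degree of its image under this map.
\end{definition}

The degree does not depend on $\Pi$, because such planes form a connected set. Over one period, the projection to $\Pi$ of a null lift turns through the angle $\pm d\pi$. For $n\ge2$, the curves of degree one are those that generate the fundamental group.

\subsection{Spacelike curves and their associated family}

Let $\gamma$ be a spacelike curve in $\Ein(V)$. Timelike curves are included by changing the sign of the scalar product. For any parameter $s$ there is a null lift $\Gamma$ with $\ip{\Gamma'}{\Gamma'}=1$, unique up to sign. Put $\kappa=\ip{\Gamma''}{\Gamma''}/2$ and $\Lambda=-\Gamma''-\kappa\Gamma$. Then $\Gamma$ and $\Lambda$ are null and orthogonal to $\Gamma'$, and $\ip\Gamma\Lambda=1$. Vectors orthogonal to $\Gamma,\Gamma',\Lambda$ are called \emph{normal}, and $\nabla w$ denotes the normal part of the derivative of a normal field $w$. Differentiating scalar products gives a normal field $N$ such that
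\begin{equation}\label{eq:frenet}
\Gamma''=-\kappa\Gamma-\Lambda,\qquad \Lambda'=\kappa\Gamma'+N,\qquad w'=\nabla w-\ip wN\Gamma .
\end{equation}
The formally skew-adjoint operator $B=\nabla^3+2\kappa\nabla+\kappa'$ acts on normal fields and, with $\nabla=d/ds$, on functions. For every constant vector $v$,
\begin{equation}\label{eq:Bf}
B\ip\Gamma v=-\ip Nv .
\end{equation}
Under a change of parameter, $N$ transforms as a quadratic differential.

\begin{definition}
Following~\cite{M26}, we call $\gamma$ \emph{nondegenerate} if $\ip NN$ never vanishes. The sign $\varepsilon$ of $\ip NN$ is its \emph{helicity}. Its \emph{conformal length} is $\mathcal L(\gamma)=\int\ell\,ds$, where $\ell=|\ip NN|^{1/4}$. The parameter is \emph{natural} if $\ell=1$. Two curves are \emph{equivalent} if they differ by an element of $O(V)$ and a change of parameter.
\end{definition}

A closed nondegenerate curve will be naturally parametrized on $\R/L\Z$, where $L=\mathcal L(\gamma)$. Then $\Gamma(s+L)=\pm\Gamma(s)$, and in $\Ein^{1,n}$ the sign is $(-1)^d$.

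For $k\ge1$, the curve $\gamma_k$ of the Introduction has degree one and natural parameter $s=\sqrt{2k+1}\,\theta$. It satisfies
\begin{equation}\label{eq:model}
\varepsilon=-1,\qquad\nabla N=0,\qquad\frac{\kappa+1}2=\frac{(k+1)^2}{2k+1},\qquad L=\pi\sqrt{2k+1}.
\end{equation}
By~\eqref{eq:frenet} and Witt's theorem, these conditions characterize $\gamma_k$ up to equivalence.

\begin{definition}
For $\lambda\in\R$, let $\mathbf F_\lambda:\R\to O(V)$ solve $\mathbf F_\lambda'=(\lambda-1)\mathbf F_\lambda(N\wedge\Gamma)$ with $\mathbf F_\lambda(0)=\mathbf I$. The curves $\Gamma_\lambda=\mathbf F_\lambda\Gamma$ form the \emph{associated family} of $\gamma$. If $\gamma$ is closed, we put $\mathbf M_\lambda=\mathbf F_\lambda(L)$, so that $\mathbf F_\lambda(s+L)=\mathbf M_\lambda\mathbf F_\lambda(s)$.
\end{definition}

We have $(\mathbf F_\lambda u)'=\mathbf F_\lambda d_\lambda u$, where $d_\lambda=d/ds+(\lambda-1)N\wedge\Gamma$. Equations~\eqref{eq:frenet} remain true with $d_\lambda$ in place of $d/ds$ and $\lambda N$ in place of $N$. Hence, if normal bundles are identified by $\mathbf F_\lambda$, the curve $\Gamma_\lambda$ has the data $(\kappa,\nabla,\lambda N)$.

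If $\Gamma$ spans $V$, so does $\Gamma_\lambda$ for $\lambda\neq0$. Indeed, a $d_\lambda$-parallel field orthogonal to $\Gamma$ is also orthogonal to $\Gamma',\Lambda,N$. It is therefore constant, and hence zero.

\subsection{Hill's equation and the projective winding number}

Let $q$ be $L$-periodic. The \emph{rotation number} of $\psi''+q\psi=0$ is $\pi$ times the average number of zeros per period of a nonzero real solution. It depends continuously on $q$. If the monodromy has trace in $(-2,2)$, there is a solution
\begin{equation}\label{eq:floquet}
\psi=re^{i\phi},\qquad r>0,\qquad r(s+L)=r(s),\qquad r^2\phi'=1,
\end{equation}
depending smoothly on parameters. Whenever a solution of this form exists, the rotation number is $\vartheta=\int_0^Lr^{-2}ds$ and the trace is $2\cos\vartheta$. We include the short proof of the following known fact~\cite{Moser,DS}.

\begin{lemma}\label{lem:moser}
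Suppose that $\psi''+(q+t)\psi=0$ has a smooth family of solutions~\eqref{eq:floquet} for $t$ in an interval. Then $d(\vartheta^2)/dt\ge L^2$. If equality holds for some $t$, then $q$ is constant.
\end{lemma}

\begin{proof}
Let a dot denote $\partial_t$. The equation gives $(\dot\psi'\bar\psi-\dot\psi\bar\psi')'=-r^2$. Since $\psi(s+L)=e^{i\vartheta}\psi(s)$, the expression in parentheses changes by $-2\dot\vartheta$ over a period. Thus $2\vartheta\dot\vartheta=\int_0^L r^{-2}ds\int_0^L r^2ds\ge L^2$. In case of equality $r$ is constant, and so is $q+t=r^{-4}$.
\end{proof}

\begin{definition}
The canonical projective structure of a closed nondegenerate curve is given by the equation $\psi''+\frac12\kappa\psi=0$. We denote its rotation number by $\rho$ and call $k=\lfloor\rho/\pi\rfloor$ the \emph{projective winding number} of the curve.
\end{definition}

The functions annihilated by $B$ are spanned by the products of two solutions of this equation.

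\section{The conformal isoperimetric inequality}

In this section $\gamma$ is a closed spacelike curve of negative helicity and degree $d$ in $\Ein^{1,n}$. Adding spacelike directions to $V$ changes none of its invariants, so we may assume that $n\ge3$ is odd.

\subsection{The spinorial Frenet system}

Let $E_0,E_1,E_2,e_0$ be the values of $\Gamma,\Gamma',\Lambda,N$ at $s=0$, and let $W$ be the normal space at $s=0$. Since $\det(-\mathbf I)=1$ and oriented Euclidean bundles over a circle are trivial, these four fields can be completed to a frame $\mathbf A:\R\to SO_0(V)$. That is, $\mathbf A$ maps $E_0,E_1,E_2,e_0$ to $\Gamma,\Gamma',\Lambda,N$, with $\mathbf A(0)=\mathbf I$ and $\mathbf A(s+L)=(-1)^d\mathbf A(s)$. The frames $\mathbf A_\lambda=\mathbf F_\lambda\mathbf A$ satisfy $\mathbf A_\lambda'=\mathbf A_\lambda\mathbf K_\lambda$, where
\[
\mathbf K_\lambda=E_1\wedge E_2+\kappa\,E_1\wedge E_0+\varpi+\lambda\,e_0\wedge E_0
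\]
and $\varpi(s)\in\mathfrak{so}(W)$ is the $L$-periodic connection matrix of $\nabla$. Let $\sigma$ be the involution equal to $-1$ on $W$ and to $1$ on $W^\perp$. Then $\mathbf A_{-\lambda}=\sigma\mathbf A_\lambda\sigma$.

We identify $W^\perp$ with the real traceless $2\times2$ matrices, and define $J_0\in W^\perp$, by
\[
E_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
E_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
E_2=\begin{pmatrix}0&2\\0&0\end{pmatrix},\quad
J_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $X^2=\ip XX$ for $X\in W^\perp$. The plane $\Pi=\operatorname{span}(J_0,e_0)$ is negative-definite, and $\sigma$ acts on it as a reflection. The group $SO_0(V)$ deformation retracts onto $K=SO(\Pi)\times SO(\Pi^\perp)$, which contains $\pm\mathbf I$. Since $\Gamma=\mathbf AE_0$, it follows that
\begin{equation}\label{eq:homotopy}
\parbox{.8\linewidth}{$\mathbf A|_{[0,L]}$ is homotopic, with fixed endpoints, to a path in $K$ that rotates $\Pi$ through the total angle $\pm d\pi$.}
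\end{equation}

Let $\mathbb S$ be an irreducible complex Clifford module for $W$, with $c(w)^2=-\ip ww$, and let $\nu=\dim\mathbb S$. Choose a Hermitian product $(\cdot,\cdot)$ for which $G=c(e_0)$ is a Hermitian involution and $c(w)$ is skew-Hermitian for $w\perp e_0$. Every $c(w)$ is then self-adjoint for the indefinite form $(G\cdot,\cdot)$.

On two copies of $\C^2\otimes\mathbb S$, the operator with off-diagonal blocks $X\otimes1\pm1\otimes c(w)$ has square $\ip{X+w}{X+w}$. This is the spinor module of $V$. The half-spin representation $\varrho$ on the first copy is irreducible, and it is given by
\[
\varrho(X\wedge Y)=\tfrac14[X,Y]\otimes1,\quad
\varrho(w\wedge X)=\tfrac12X\otimes c(w),\quad
\varrho(w\wedge\tilde w)=-\tfrac14\,1\otimes[c(w),c(\tilde w)].
\]
Put $\mathbf C=iJ_0\otimes G$ and $\Omega(\varphi,\tilde\varphi)=(\mathbf C\varphi,\tilde\varphi)$. Since $J_0X$ is symmetric, $\varrho$ preserves $\Omega$. The Hermitian involution $\mathbf C$ has two eigenspaces of dimension $\nu$, and we write $\varphi=\varphi_++\varphi_-$ accordingly.

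Let $\Psi_\lambda(s)$ be the fundamental matrix of $\varphi'+\varrho(\mathbf K_\lambda)\varphi=0$, with $\Psi_\lambda(0)=\mathbf I$. It represents the spin lift of $\mathbf A_\lambda(s)^{-1}$. Writing $\varphi=(y,y_1)\in\mathbb S\oplus\mathbb S$, the system becomes
\begin{equation}\label{eq:spinor}
y_1=\nabla y,\qquad(2\nabla^2+\kappa)y=-\lambda Gy .
\end{equation}
Here $\nabla=d/ds+\varrho(\varpi)$ preserves $(G\cdot,\cdot)$, and $[\nabla,G]=c(\varpi e_0)$.

\subsection{Spectral restrictions on curves of degree one}

\begin{proposition}\label{prop:positive}
The degree of $\gamma$ is not zero. If $d=1$, there is a complex number $z$ with $|z|=1$ such that $\mathbf P_\lambda=z^{-1}\Psi_\lambda(L)$ satisfies
\begin{equation}\label{eq:positive}
\operatorname{Im}\Omega(\mathbf P_\lambda\varphi,\varphi)>0\qquad\text{for }\varphi\ne0,\quad-1<\lambda<1 .
\end{equation}
\end{proposition}

\begin{proof}
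Since $\mathbf A_{-1}(L)=\mathbf A_1(L)=\pm\mathbf I$, Schur's lemma gives $\Psi_{-1}(L)=z\mathbf I$ and $\Psi_1(L)=\pm z\mathbf I$, with $|z|=1$. Thus $\mathbf P_{-1}=\mathbf I$ and $\mathbf P_1=\pm\mathbf I$.

If $\mathbf P$ preserves $\Omega$, its diagonal blocks $\mathbf P_{++}$ and $\mathbf P_{--}$ are invertible, and
\[
\mathbf U:\ u=\varphi_++(\mathbf P\varphi)_-\longmapsto(\mathbf P\varphi)_++\varphi_-
\]
is a well-defined unitary map. From the definition,
\begin{equation}\label{eq:U}
\det\mathbf U=\frac{\det\mathbf P_{++}}{\det\mathbf P_{--}},\qquad
\operatorname{Im}(\mathbf Uu,u)=\operatorname{Im}\Omega(\mathbf P\varphi,\varphi).
\end{equation}
Moreover, $\mathbf U=\pm\mathbf I$ when $\mathbf P=\pm\mathbf I$.

Let $\mathbf U_\lambda$ correspond to $\mathbf P_\lambda$, and let a dot denote $\partial_\lambda$. For a solution $\varphi(s)$ with nonzero initial value $\varphi_0$ independent of $\lambda$, the system gives $\Omega(\dot\varphi,\varphi)'=\frac i2|y|^2$. Differentiating the definition of $\mathbf U_\lambda$, we obtain
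\[
(\dot{\mathbf U}_\lambda u,\mathbf U_\lambda u)=\Omega(\dot{\mathbf P}_\lambda\varphi_0,\mathbf P_\lambda\varphi_0)=\frac i2\int_0^L|y|^2ds .
\]
The integral is positive. Hence the arguments of the $2\nu$ eigenvalues of $\mathbf U_\lambda$ are strictly increasing. As $\lambda$ runs from $-1$ to $1$, each goes from $0$ to a positive multiple of $\pi$.

We now compute the total increment. Note that $\varrho(e_0\wedge J_0)=-\frac i2\mathbf C$. The semisimple algebra $\mathfrak{so}(\Pi^\perp)$ therefore preserves the eigenspaces of $\mathbf C$, and it acts on each with trace zero. Consequently, along the lift of a path in $K$, the argument of $\det\mathbf U$ changes by $\nu$ times the rotation angle of $\Pi$, up to a fixed sign. By~\eqref{eq:homotopy} and $\mathbf A_{-1}=\sigma\mathbf A\sigma$, its increments along $\Psi_1|_{[0,L]}$ and $\Psi_{-1}|_{[0,L]}$ are opposite and have absolute value $\nu d\pi$. The map $\Psi_\lambda(s)$ is continuous on $[-1,1]\times[0,L]$ and constant for $s=0$, and the scalar $z$ does not affect $\det\mathbf U$. So the increment along $\lambda\mapsto\mathbf U_\lambda$ has absolute value $2\nu d\pi$.

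It follows that $d\ge1$. If $d=1$, every argument increases from $0$ to exactly $\pi$. For $|\lambda|<1$, the spectrum of $\mathbf U_\lambda$ then lies in the open upper half-plane, and~\eqref{eq:U} gives~\eqref{eq:positive}.
\end{proof}

Let $\Delta(\lambda)$ be half the trace of the monodromy of the scalar equation
\begin{equation}\label{eq:hill}
2\psi''+(\kappa+\lambda)\psi=0 .
\end{equation}

\begin{proposition}\label{prop:band}
If $d=1$, then $|\Delta(\lambda)|<1$ for $-1<\lambda<1$.
\end{proposition}

\begin{proof}
We have $\Psi_0(L)=\mathbf h\otimes\mathbf R$, where $\mathbf h\in SL(2,\R)$ is the monodromy of~\eqref{eq:hill} at $\lambda=0$ and $\mathbf R$ is the holonomy of $\nabla$. Choose a parallel field $\eta(s)\in\mathbb S$ whose initial value is an eigenvector of $\mathbf R$. Applying~\eqref{eq:positive} to the vectors $v\otimes\eta(0)$, $v\in\C^2$, shows that $(G\eta,\eta)\ne0$. The eigenvalue therefore has modulus one, and we write $\eta(s+L)=ze^{i\delta}\eta(s)$ with $\delta$ real.

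The same inequality shows that the Hermitian form $\operatorname{Re}\bigl(e^{i\delta}(J_0\mathbf hv,v)\bigr)$ on $\C^2$ is definite. Write $J_0\mathbf h=\Sigma+\Delta(0)J_0$. Then $\Sigma$ is symmetric and $\det\Sigma=1-\Delta(0)^2$. The form has matrix $\Sigma\cos\delta+i\Delta(0)J_0\sin\delta$, whose determinant is $\cos^2\delta-\Delta(0)^2$. Hence $|\Delta(0)|<|\cos\delta|$.

Consider the operators
\[
\mathcal T_\pm=-G(2\nabla^2+\kappa),\qquad y(s+L)=\pm z\,y(s),
\]
on $L^2([0,L],\mathbb S)$, with its positive-definite product. Since $\nabla$ preserves $(G\cdot,\cdot)$, they are self-adjoint with discrete spectrum. By~\eqref{eq:spinor}, $\lambda$ is an eigenvalue of $\mathcal T_\pm$ if and only if $\pm1$ is an eigenvalue of $\mathbf P_\lambda$. For $|\lambda|<1$ this is excluded by~\eqref{eq:positive}. Therefore
\begin{equation}\label{eq:gap}
\|\mathcal T_\pm y\|\ge\|y\| .
\end{equation}

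Suppose that $|\Delta(\lambda)|=|\cos\delta|$ for some real $\lambda$. Then~\eqref{eq:hill} has a solution $\psi\ne0$ with $\psi(s+L)=\pm e^{-i\delta}\psi(s)$. The field $y=\psi\eta$ lies in the domain of $\mathcal T_\pm$, and $\mathcal T_\pm y=\lambda Gy$. Since $G$ is unitary, \eqref{eq:gap} gives $|\lambda|\ge1$. By continuity,
\begin{equation}\label{eq:delta}
|\Delta(\lambda)|<|\cos\delta|\qquad\text{for }-1<\lambda<1 .
\end{equation}
This proves the proposition.
\end{proof}

\subsection{The osculating circles}

We next follow the reflections of a point in the osculating circles. For the role of these circles in M\"obius geometry, see~\cite{LO}.

\begin{proposition}\label{prop:circles}
If $d=1$, then $\gamma$ is simple and $\rho>\pi$.
\end{proposition}

\begin{proof}
Put $v=\Gamma(0)$ and $f=\ip\Gamma v$, and let $v^\perp(s)$ be the normal part of $v$ at $s$. The null vectors $u=\mathbf A\sigma\mathbf A^{-1}v=v-2v^\perp$ satisfy
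\[
u(0)=u(L)=v,\qquad u'=2(N\wedge\Gamma)u,\qquad\ip{u'}{u'}=-4f^2 .
\]
Write $u=R\cdot(e^{i\theta},\beta)\in\Pi\oplus\Pi^\perp$, with $R>0$, $\beta\in S^n$ and $\theta(0)=0$. Then $\theta'^2=|\beta'|^2+4f^2/R^2$.

We claim that $\theta'$ does not change sign. For $t>0$, the bivector $N\wedge(\Gamma-t\Lambda)$ generates the rotations of a negative-definite plane, so it sends every nonzero null vector to a timelike vector. Thus $d\theta$ never vanishes on the vector field it defines on the null cone. By connectedness, its sign is independent of $s$, of $t$ and of the point. The claim follows as $t\to0$, and we orient $\Pi$ so that $\theta'\ge0$.

The function $f$ vanishes on no interval, for otherwise the null vector $v$ would lie in the positive-definite complement of $\Gamma,\Gamma',\Lambda,N$. Hence $\theta$ is strictly increasing. By~\eqref{eq:homotopy}, $\theta(L)=2\pi$. Since $|\beta'|\le\theta'$, the spherical distance from $\beta(0)$ to $\beta(s)$ is at most $\min(\theta,2\pi-\theta)$. Consequently
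\[
-2\ip{v^\perp}{v^\perp}=\ip uv=R(0)R(s)\bigl(\ip{\beta(0)}{\beta(s)}-\cos\theta\bigr)\ge0 .
\]
For $0<s<L$ we have $u\ne v$, so $v^\perp$ is a nonzero causal vector. In particular $\gamma(s)\neq\gamma(0)$. As the initial point is arbitrary, $\gamma$ is simple. Since $N$ is timelike in the Lorentzian normal space, \eqref{eq:Bf} shows that $Bf$ has no zero in $(0,L)$.

By Proposition~\ref{prop:band}, equation~\eqref{eq:hill} at $\lambda=0$ has a solution~\eqref{eq:floquet}, and $\rho\notin\pi\Z$. Suppose that $\rho<\pi$. Then $a=r^2\sin(\phi-\phi(0))\sin(\phi(L)-\phi)$ is positive on $(0,L)$ and satisfies $Ba=0$. The functions $a,f,f'$ vanish at both endpoints, so
\[
\int_0^La\,Bf\,ds=\bigl[af''-a'f'+a''f+2\kappa af\bigr]_0^L=0 .
\]
This is a contradiction.
\end{proof}

\subsection{The inequality and its equality case}

\begin{theorem}\label{thm:iso}
Let $\gamma$ be a closed spacelike curve of negative helicity and degree one in $\Ein^{1,n}$, $n\ge1$. Its projective winding number $k$ is at least $1$ and is constant under deformations through such curves. Moreover,
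\begin{equation}\label{eq:iso}
\mathcal L(\gamma)^2\le2\min\bigl\{\rho^2-k^2\pi^2,\ (k+1)^2\pi^2-\rho^2\bigr\}\le(2k+1)\pi^2 .
\end{equation}
The equality $\mathcal L(\gamma)=\pi\sqrt{2k+1}$ holds if and only if $\gamma$ is equivalent to $\gamma_k$.
\end{theorem}

\begin{proof}
The assertions about $k$ hold because $\rho$ is continuous, $\rho>\pi$ and $\rho\notin\pi\Z$. Let $\vartheta(\lambda)$ be the rotation number of~\eqref{eq:hill}, so that $\vartheta(0)=\rho$. By Proposition~\ref{prop:band}, $k\pi<\vartheta(\lambda)<(k+1)\pi$ for $|\lambda|<1$. By Lemma~\ref{lem:moser}, $d(\vartheta^2)/d\lambda\ge L^2/2$ on this interval. Integrating over $(-1,0)$ and over $(0,1)$ gives~\eqref{eq:iso}.

Suppose that $L^2=(2k+1)\pi^2$. Then equality holds in Lemma~\ref{lem:moser}, so $\kappa$ is constant, and $\vartheta(1)=(k+1)\pi$. Thus $\kappa$ has the value given in~\eqref{eq:model}. It remains to show that $\nabla N=0$.

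At $\lambda=1$, every solution $\psi$ of~\eqref{eq:hill} has multiplier $(-1)^{k+1}$. By~\eqref{eq:delta}, $e^{i\delta}=\pm1$. Hence $y=\psi\eta$ lies in the domain of one of the operators $\mathcal T_\pm$, say $\mathcal T$, and $\mathcal Ty=Gy$. So equality holds in~\eqref{eq:gap}, and the spectral theorem gives $\mathcal T^2y=y$. This means that $(2\nabla^2+\kappa+1)(\psi\,G\eta)=0$, or
\[
2\psi'\,\nabla(G\eta)+\psi\,\nabla^2(G\eta)=0 .
\]
At any given point we may take $\psi=0$ and $\psi'=1$. Therefore $c(\varpi e_0)\eta=\nabla(G\eta)=0$. Applying $c(\varpi e_0)$ again gives $\ip{\nabla N}{\nabla N}=0$. Normal vectors orthogonal to $N$ form a positive-definite space, so $\nabla N=0$. By~\eqref{eq:model}, $\gamma$ is equivalent to $\gamma_k$. The converse is also contained in~\eqref{eq:model}.
\end{proof}

\section{Stability of closed conformal extremals}

We now allow $V$ to have any dimension and signature.

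\subsection{The second variation}

Consider a variation of a nondegenerate spacelike curve, with lifts normalized with respect to a fixed parameter $s$. A dot denotes the derivative in the direction of the variation, and $D$ its normal part. The normalization implies $\dot\Gamma=\xi+a\Gamma'-a'\Gamma$, with $\xi$ normal. The terms containing $a$ come from a change of parameter. For a closed curve, the fields $\xi$ that occur are those with $\xi(s+L)=\pm\xi(s)$, where the sign is the same as for $\Gamma$. We call them \emph{admissible}.

\begin{lemma}\label{lem:variation}
If $a=0$, then $\dot\kappa=2\ip{\nabla\xi}N+\ip\xi{\nabla N}$, $DN=-B\xi$ and $[D,\nabla]=\xi\wedge N$. For arbitrary $a$,
\begin{equation}\label{eq:elldot}
\dot\ell=(a\ell)'-\tfrac\varepsilon2\,\ell^{-3}\ip N{B\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=0$ and $m=\ip\xi N$. By~\eqref{eq:frenet}, $\dot\Gamma''=\nabla^2\xi-m\Gamma'-(m'+\ip{\nabla\xi}N)\Gamma$. Varying the first Frenet equation and using $\ip{\dot\Lambda}\Lambda=0$, we obtain the formula for $\dot\kappa$ and $\dot\Lambda=m\Gamma'-\nabla^2\xi-\kappa\xi$. The normal part of the variation of the second equation gives $DN=-B\xi$. For a normal field $w$, equating the normal parts of the mixed derivatives gives $\nabla Dw-\ip w\xi N=D\nabla w-\ip wN\xi$. Finally, \eqref{eq:elldot} follows from $\ell^4=\varepsilon\ip NN$ and the invariance of $\ell\,ds$ under changes of parameter.
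\end{proof}

The first variation of $\mathcal L$ is therefore $\frac\varepsilon2\int\ip{B(\ell^{-3}N)}\xi ds$. A naturally parametrized curve is an \emph{extremal} if and only if $BN=0$. At an extremal, the linearization of $B(\ell^{-3}N)$ is $\mathcal J_0+\mathcal J_1$, where
\begin{equation}\label{eq:jacobi}
\begin{aligned}
\mathcal J_0\xi&=BD(\ell^{-3}N)=-B\bigl(B\xi-\tfrac{3\varepsilon}2\ip N{B\xi}N\bigr),\\
\mathcal J_1\xi&=[D,B]N=Y\nabla^2N+\nabla(Y\nabla N)+\nabla^2(YN)+2\kappa YN+2\dot\kappa\nabla N+\dot\kappa'N,
\end{aligned}
\end{equation}
and $Y=\xi\wedge N$. The Hessian of $\mathcal L$ at a closed extremal is thus $\mathcal Q=\mathcal Q_0+\mathcal Q_1$, where $\mathcal Q_j(\xi,\tilde\xi)=\frac\varepsilon2\int_0^L\ip{\mathcal J_j\xi}{\tilde\xi}ds$. The forms $\mathcal Q$ and $\mathcal Q_0$ are symmetric, and hence so is $\mathcal Q_1$. Writing $B\xi=\alpha N+w$ with $w\perp N$, we find
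\begin{equation}\label{eq:Q0}
\mathcal Q_0(\xi,\xi)=\int_0^L\Bigl(-\frac{\alpha^2}4+\frac\varepsilon2\ip ww\Bigr)ds .
\end{equation}

\begin{definition}
A closed extremal is \emph{stable} if $\mathcal Q$ is semidefinite. Its \emph{index} is the supremum of the dimensions of the spaces of admissible fields on which $\mathcal Q$ is positive-definite. It satisfies the \emph{Legendre condition} if $\varepsilon\ip ww<0$ for all nonzero normal vectors $w\perp N$.
\end{definition}

\begin{lemma}\label{lem:legendre}
The form $\mathcal Q$ always takes negative values. If the Legendre condition fails, the index is infinite.
\end{lemma}

\begin{proof}
Take $\xi=\sin(js)(\alpha N+w)$, with $\alpha$ and $w\perp N$ supported in a short arc. Since $\mathcal J_1$ has order two, $2j^{-6}\mathcal Q(\xi,\xi)$ tends to the right-hand side of~\eqref{eq:Q0} as $j\to\infty$. This limit is negative if $w=0$ and $\alpha\not\equiv0$. If the Legendre condition fails, it can be made positive, because the normal complement of $N$ is nondegenerate. Disjoint arcs then give infinite index.
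\end{proof}

\subsection{The momenta of the associated family}

In this subsection $\gamma$ is a closed extremal satisfying the Legendre condition. The span of $\Gamma$ contains $\Gamma,\Gamma',\Lambda,N$, whose orthogonal complement is definite. It is therefore nondegenerate, and we replace $V$ by it. This does not increase the index.

Put $T=\nabla N$ and $x=-\varepsilon\ip TT\ge0$. Then $\nabla T=xN+S$ with $S\perp N$, and we put $q=-\varepsilon\ip SS\ge0$. From $BN=0$ we obtain
\[
\kappa'=-\tfrac32x',\qquad q'=-(2\kappa+x)x',\qquad\tfrac12x''=q-x^2-2\kappa x .
\]
Thus $\kappa=h-\frac32x$ and $q=x^2-2hx+E$ for constants $h,E$. Choose the origin at a maximum of $x$, and let $x_0,q_0,\omega$ be the values of $x,q,x+\kappa$ there. Define
\begin{equation}\label{eq:cubic}
p(\zeta)=(\zeta-x_0)(\zeta^2-2\omega\zeta+q_0),\qquad\chi_\lambda(\zeta)=p(\zeta)-\varepsilon\lambda^2\zeta .
\end{equation}
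Then $p'(\zeta)=3\zeta^2-4h\zeta+E$, so that $x''=2p'(x)$ and $x'^2=4p(x)$. By substitution, the Lam\'e equation
\begin{equation}\label{eq:lame}
f''=(2x-2h+\zeta)f
\end{equation}
has, for $\zeta>x_0$, the solutions
\begin{equation}\label{eq:solutions}
f=\sqrt{\zeta-x}\,\exp\Bigl(\pm\sqrt{p(\zeta)}\int_0^s\frac{ds}{\zeta-x}\Bigr).
\end{equation}

The \emph{momentum} of $\Gamma_\lambda$ is the value $\mathbf J_\lambda$ at $s=0$ of the periodic bivector field
\begin{equation}\label{eq:momentum}
N\wedge\Lambda+T\wedge\Gamma'-(\nabla T+\kappa N)\wedge\Gamma-\varepsilon\lambda\,\Gamma\wedge\Gamma' .
\end{equation}
We set $\mathbf H_\lambda=\varepsilon\mathbf J_\lambda^2$.

\begin{lemma}\label{lem:momentum}
We have $\mathbf H_\lambda\Gamma_\lambda=\Gamma_\lambda''+(2h-2x)\Gamma_\lambda$. In particular, if $\mathbf H_\lambda v=\zeta v$, then $\ip{\Gamma_\lambda}v$ solves~\eqref{eq:lame}. Moreover, $\chi_\lambda(\mathbf H_\lambda)\Gamma(0)=0$ and
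\begin{equation}\label{eq:resolvent}
\ip{(\zeta-\mathbf H_\lambda)^{-1}\Gamma(0)}{\Gamma(0)}=\frac{x_0-\zeta}{\chi_\lambda(\zeta)} .
\end{equation}
\end{lemma}

\begin{proof}
The equation $BN=0$ reads $\nabla(\nabla T+\kappa N)=-\kappa T$. Together with~\eqref{eq:frenet}, it shows that~\eqref{eq:momentum} is $d_\lambda$-parallel, and hence equal to $\mathbf F_\lambda^{-1}\mathbf J_\lambda\mathbf F_\lambda$. This field maps $\Gamma$ to $N$ and $N$ to $\varepsilon((x+\kappa)\Gamma-\Lambda)$, which proves the first assertion.

At $s=0$ we have $\ip TS=0$, because $x'=0$. At this point, \eqref{eq:momentum} gives
\begin{gather*}
(\mathbf H_\lambda-\omega)\Gamma=-\Lambda,\qquad
(\mathbf H_\lambda-\omega)\Lambda=(q_0-\omega^2-\varepsilon\lambda^2)\Gamma+\lambda T,\\
(\mathbf H_\lambda-x_0)T=-\varepsilon\lambda x_0\Gamma .
\end{gather*}
Eliminating $\Lambda$ and $T$ yields $\chi_\lambda(\mathbf H_\lambda)\Gamma(0)=0$. The left-hand side of~\eqref{eq:resolvent} is therefore a polynomial divided by $\chi_\lambda$. Its expansion at infinity is $-\zeta^{-2}-2\omega\zeta^{-3}+O(\zeta^{-4})$, and this determines the numerator.
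\end{proof}

The exclusion of positive helicity in the next proof follows the argument of~\cite[Proposition~3.1]{M26}.

\begin{proposition}\label{prop:spectrum}
The helicity of $\gamma$ is negative, so $V$ has two negative directions. For $0<\lambda\le1$, the polynomial $\chi_\lambda$ has three simple real roots $a_\lambda\le x_0<b_\lambda<c_\lambda$. The eigenspaces of $\mathbf H_\lambda$ for $b_\lambda$ and $c_\lambda$ are, respectively, a positive-definite and a negative-definite plane. As $\lambda$ decreases to $0$, the root $b_\lambda$ decreases strictly to $x_0$, and $c_\lambda$ increases strictly to the largest root $r_+$ of $p$.
\end{proposition}

\begin{proof}
If $x_0=0$, then $T\equiv0$, $\kappa=h$ and $p=\zeta^2(\zeta-2h)$. In all cases, every pole $\zeta$ of~\eqref{eq:resolvent} at $\lambda=1$ is an eigenvalue of $\mathbf H_1$. Since $\Gamma$ spans $V$, it gives a nonzero $2L$-periodic solution of~\eqref{eq:lame}.

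Suppose that $\varepsilon=1$. Then $\chi_1<0$ immediately to the right of $x_0$, so $\chi_1$ has a root $\zeta>x_0$. Here $p(\zeta)=\zeta>0$, and~\eqref{eq:solutions} shows that there is no nonzero periodic solution. Hence $\varepsilon=-1$.

The injective map $v\mapsto\ip\Gamma v$ intertwines $\mathbf H_1$ with $d^2/ds^2+2h-2x$, which is symmetric on $2L$-periodic functions. Thus $\mathbf H_1$ is diagonalizable over $\R$, and the poles of~\eqref{eq:resolvent} at $\lambda=1$ are real and simple. Since $p'(x_0)=x''(0)/2\le0$, the quadratic factor in~\eqref{eq:cubic} has real roots $r_-\le x_0\le r_+$.

We claim that $\chi_1=p+\zeta$ has two roots $b_1<c_1$ in $(x_0,r_+)$. If $x_0>0$, there is no cancellation in~\eqref{eq:resolvent}, so $\chi_1$ has three simple real roots. Also $r_-=q_0/r_+\ge0$. Hence $\chi_1$ is strictly increasing on $(-\infty,r_-]$ and positive on $(r_-,x_0]\cup[r_+,\infty)$, and the claim follows. If $x_0=0$, the poles are the two roots $b_1<c_1$ of $\zeta^2-2h\zeta+1$. For $\zeta=c_1$, equation~\eqref{eq:lame} is $f''=-b_1f$. Periodicity forces $b_1>0$, and then $c_1<2h=r_+$.

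On $(x_0,r_+)$ the function $-p(\zeta)/\zeta$ is positive, tends to $0$ at both ends, and equals $1$ at $b_1$ and $c_1$. So it takes the value $\lambda^2$ at some $b_\lambda\in(x_0,b_1]$ and some $c_\lambda\in[c_1,r_+)$. Since $\chi_\lambda(x_0)\ge0$, there is a third root $a_\lambda\le x_0$. The roots are therefore simple and uniquely determined, and the monotonicity and the limits follow.

Let $\zeta$ be $b_\lambda$ or $c_\lambda$. The corresponding eigenspace is nonzero and embeds in the solution space of~\eqref{eq:lame}, because $\Gamma_\lambda$ spans $V$. It carries the orthogonal complex structure $\mathbf J_\lambda/\sqrt\zeta$. Hence it is a plane on which the scalar product is a multiple of a Euclidean one. By Lemma~\ref{lem:momentum}, $\Gamma(0)$ is a sum of mutually orthogonal eigenvectors. The scalar square of its component in this plane is the residue $(x_0-\zeta)/\chi_\lambda'(\zeta)$, which is positive at $b_\lambda$ and negative at $c_\lambda$.
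\end{proof}

For $x_0<\zeta<r_+$, let $f_\zeta$ be the solution~\eqref{eq:solutions} with increasing argument. Over a period, its argument increases by the rotation number
\[
\Theta(\zeta)=\sqrt{-p(\zeta)}\int_0^L\frac{ds}{\zeta-x}.
\]
By Lemma~\ref{lem:moser}, $\Theta$ is strictly decreasing, and it tends to $0$ at $r_+$. The projection of $\Gamma$ to the negative-definite eigenplane of $\mathbf H_1$ is the image of $f_{c_1}$ under a real linear isomorphism. Hence $\Theta(c_1)=d\pi$, where $d$ is the degree. Since $\Gamma(s+L)=(-1)^d\Gamma(s)$, we also have $\Theta(b_1)\in d\pi+2\pi\Z$. Therefore $g(\lambda)=\Theta(b_\lambda)-\Theta(c_\lambda)$ is positive, continuous and strictly decreasing on $(0,1]$, and
\begin{equation}\label{eq:g}
g(1)\in2\pi\Z,\qquad g(0+)=\Theta(x_0+)>\Theta(b_1)=g(1)+d\pi .
\end{equation}

\begin{definition}
A number $\lambda\in(0,1)$ is a \emph{resonance} of $\gamma$ if $g(\lambda)\in2\pi\Z$.
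\end{definition}

\subsection{Resonances and the classification of stable extremals}

\begin{theorem}\label{thm:index}
A closed spacelike extremal of negative helicity and degree $d$ in $\Ein^{1,n}$ has index at least $2\lfloor d/2\rfloor$.
\end{theorem}

\begin{proof}
The Legendre condition holds, and by~\eqref{eq:g} there are at least $\lfloor d/2\rfloor$ resonances. Let $\lambda$ be one of them. In the complexifications of the two eigenplanes, choose $u$ and $v$ with $\ip{\Gamma_\lambda}u=f_{b_\lambda}$ and $\ip{\Gamma_\lambda}v=\bar f_{c_\lambda}$. From $\Gamma_\lambda(s+L)=(-1)^d\mathbf M_\lambda\Gamma_\lambda(s)$ we obtain
\[
\mathbf M_\lambda^{-1}u=(-1)^de^{i\Theta(b_\lambda)}u,\qquad\mathbf M_\lambda^{-1}v=(-1)^de^{-i\Theta(c_\lambda)}v .
\]
Thus $\mathbf X=u\wedge v$ commutes with $\mathbf M_\lambda$. The normal part $\xi$ of $\mathbf F_\lambda^{-1}\mathbf X\mathbf F_\lambda\Gamma$ is therefore a complex admissible field along $\gamma$.

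The curve $\Gamma_\lambda$, which need not be closed, is an extremal with $\ell=\sqrt\lambda$. Replacing $N$ by $\lambda N$ in the computation of~\eqref{eq:jacobi} shows that its linearized equation is $\lambda^{-3/2}(\mathcal J_0+\lambda^2\mathcal J_1)\xi=0$. Infinitesimal conformal transformations preserve extremals and preserve $\ell$. Applying this to $\mathbf X$ and $\Gamma_\lambda$, and using~\eqref{eq:elldot}, we find
\[
(\mathcal J_0+\lambda^2\mathcal J_1)\xi=0,\qquad\ip N{B\xi}=-2\lambda a',\qquad a=\ip{\mathbf X\Gamma_\lambda}{\Gamma_\lambda'} .
\]
The function $a$ is the Wronskian of $\bar f_{c_\lambda}$ and $f_{b_\lambda}$. By~\eqref{eq:lame}, $a'=(b_\lambda-c_\lambda)f_{b_\lambda}\bar f_{c_\lambda}$. This function has no zeros, and its argument increases by $g(\lambda)>0$ over a period. Its real and imaginary parts are therefore linearly independent.

It follows that $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ span a plane $\mathcal U_\lambda$ on which $B$ is injective. By~\eqref{eq:Q0}, $\mathcal Q_0$ is negative-definite on $\mathcal U_\lambda$. Since $\mathcal U_\lambda$ lies in the kernel of $\mathcal Q_0+\lambda^2\mathcal Q_1$, we have
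\[
\mathcal Q=(1-\lambda^{-2})\,\mathcal Q_0>0\qquad\text{on }\mathcal U_\lambda\setminus\{0\}.
\]
Planes belonging to different resonances are orthogonal for both symmetric forms $\mathcal Q_0$ and $\mathcal Q_1$. Hence their sum is direct, and $\mathcal Q$ is positive-definite on it.
\end{proof}

\begin{proposition}\label{prop:one}
Every closed spacelike extremal of negative helicity and degree one in $\Ein^{1,n}$ is equivalent to some $\gamma_k$.
\end{proposition}

\begin{proof}
We first show that there is no resonance. If $\lambda$ were one, the element $\operatorname{Re}\mathbf X\ne0$ of the preceding proof would commute with $\mathbf M_\lambda$. Enlarge $V$ as in Section~2. Then the group generated by $\varrho(\operatorname{Re}\mathbf X)$ preserves the definite form~\eqref{eq:positive}, so it is bounded. But $\operatorname{Re}\mathbf X$ maps a negative-definite plane into its orthogonal complement and vice versa. It is thus a nonzero element of the noncompact part of a Cartan decomposition, and it generates an unbounded group in every faithful representation. This contradiction and~\eqref{eq:g} give
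\begin{equation}\label{eq:squeeze}
\Theta(b_1)<\Theta(x_0+)\le g(1)+2\pi=\Theta(b_1)+\pi,
\end{equation}
where $\Theta(b_1)$ is an odd multiple of $\pi$.

Suppose that $x$ is not constant. Then $p'(x_0)\ne0$, so all zeros of $x_0-x$ are double. Let $j\ge1$ be their number in one period. There is a smooth function $f$ with $f^2=x_0-x$, and it solves~\eqref{eq:lame} with $\zeta=x_0$. By continuity of the rotation number, $\Theta(x_0+)=j\pi$. By~\eqref{eq:squeeze}, $j$ is even, so $f$ is $L$-periodic. Moreover, $Bf=(x_0-x)f'+\frac12x'f=0$. By Proposition~\ref{prop:band}, the kernel of $B$ on functions is spanned by $r^2$ and $r^2e^{\pm2i\phi}$, where $e^{2i\rho}\ne1$. Hence $f$ is a multiple of $r^2$. This is impossible, because $f$ has isolated zeros.

Suppose next that $x$ is a positive constant. Then $p=(\zeta-x_0)^2(\zeta-r_+)$, and~\eqref{eq:lame} is $f''=(\zeta-r_+)f$. The three roots $\zeta_i$ of $\chi_1$ are eigenvalues of $\mathbf H_1$. Therefore $t_i=r_+-\zeta_i=(m_i\pi/L)^2$, with odd integers $1=m_1<m_2<m_3$. The $t_i$ are the roots of $t(t-r_++x_0)^2+t-r_+$. Consequently,
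\[
4(t_1t_2+t_1t_3+t_2t_3)-(t_1+t_2+t_3)^2=4>0 .
\]
By Heron's factorization, the $m_i$ satisfy the strict triangle inequality. This gives $m_3<m_2+1$, a contradiction.

Thus $x\equiv0$, so $\nabla N=0$, $b_1c_1=1$ and $b_1+c_1=2\kappa$. We have $L\sqrt{b_1}=\Theta(c_1)=\pi$ and $L\sqrt{c_1}=\Theta(b_1)=(2k+1)\pi$ for some $k\ge1$. These relations give~\eqref{eq:model}.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $\gamma$ be a closed nondegenerate extremal in $\Ein(V)$, where $V$ has arbitrary dimension and signature. Choose the sign of the scalar product so that $\gamma$ is spacelike. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\gamma$ is stable;
\item $\gamma$ is a local maximum or a local minimum of $\mathcal L$ in the $C^\infty$ topology;
\item $\gamma$ maximizes $\mathcal L$ on its connected component in the space of closed nondegenerate spacelike curves;
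\item $V\cong\R^{2,n+1}$ for some $n\ge1$, and $\gamma$ is equivalent to $\gamma_k$ for some $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Helicity and degree are constant on each component, so (iv) implies (iii) by Theorem~\ref{thm:iso}. Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). By Lemma~\ref{lem:legendre}, the index is zero and the Legendre condition holds. By Proposition~\ref{prop:spectrum}, $\varepsilon=-1$, and the Legendre condition then says that $V$ has exactly two negative directions. Proposition~\ref{prop:positive} and Theorem~\ref{thm:index} give $d=1$. Now (iv) follows from Proposition~\ref{prop:one}.
\end{proof}

\section{Examples}

\noindent\textbf{Example 1.} The Legendre condition fails for all curves in M\"obius spaces of dimension at least three, and for timelike curves in $\Ein^{1,n}$ with $n\ge2$. The closed extremals of~\cite{MN,DMN} therefore have infinite index. The closed spacelike extremals of~\cite{M26} satisfy the Legendre condition. They lie in the double cover $S^1\times S^2$ of $\Ein^{1,2}$. If such a curve winds $w$ times around $S^1$, its projection has degree $2|w|\ge2$. By Theorem~\ref{thm:index}, its index is at least $2|w|$. In particular, the double cover of the maximizer $\gamma_k$ is unstable.

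\medskip
\noindent\textbf{Example 2.} We show that degree one cannot be replaced by any other degree in Theorem~\ref{thm:iso}. Identify $\R^{2,2}$ with $\R^2\otimes\R^2$, where $\ip{u\otimes v}{\tilde u\otimes\tilde v}=-\frac12\det(u,\tilde u)\det(v,\tilde v)$. Let $\psi_\pm$ be $\R^2$-valued solutions of $\psi''+q_\pm\psi=0$ with unit Wronskian, where $q_+>q_-$. Then $\Gamma=\psi_+\otimes\psi_-$ is the normalized lift of a spacelike curve with
\[
\kappa=q_++q_-,\qquad N=(q_+-q_-)(\psi_+\otimes\psi_-'-\psi_+'\otimes\psi_-),\qquad\ip NN=-(q_+-q_-)^2 .
\]

Take $q_\pm=t_\pm-2m\operatorname{sn}^2(s\mid m)$, with $0\le m<1$. This Lam\'e potential has period $2K(m)$ and spectrum $[m,1]\cup[1+m,\infty)$, all higher gaps being closed~\cite{MW}. The rotation number increases from $0$ to $\pi$ on the first interval and from $\pi$ to $\infty$ on the second. Given integers $d\ge2$ and $j\ge1$, choose $t_-<1$ and $t_+>1+m$ with rotation numbers $j\pi/(j+1)$ and $(j+d)\pi/(j+1)$.

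Over $j+1$ periods both monodromies are $\pm\mathbf I$, so we obtain a continuous family of closed curves of negative helicity. For $m=0$, the curve is the homogeneous extremal $[\cos d\theta,\sin d\theta,\cos(2j+d)\theta,\sin(2j+d)\theta]$, $\theta\in\R/\pi\Z$. All curves of the family thus have degree $d$, and $\rho\le(j+d)\pi$ by Sturm comparison. Nevertheless,
\[
\mathcal L=2(j+1)K(m)\sqrt{t_+-t_-}\ge2(j+1)K(m)\sqrt m\longrightarrow\infty\qquad\text{as }m\to1 .
\]

\end{document}
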